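\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\defproblem}[3]{
  \medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
  #1\\
  {\bf Input:} #2\\
  {\bf Output:} #3
  \end{minipage}}\medskip}

\title{Query Complexity of Global Minimum Cut: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bishnu, Ghosh, Mishra and Paraashar proved that the size $t$ of a global
minimum cut in a graph with $n$ vertices and $m$ edges can be estimated within
a factor $1\pm\eps$, with high probability, from
$\min\{m+n,m/t\}\,\mathrm{poly}(\log n,1/\eps)$ {\sc Degree} and
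{\sc Neighbor} queries in expectation. We give a short, self-contained proof of
this theorem.

The algorithm draws random edges until the sample is $K$-edge-connected, where
$K=\Theta(\eps^{-2}\log n)$, and returns $Km/N$, where $N$ is the number of
draws. If $m$ draws are not enough, it reads the whole graph. A single
inequality bounds both the error and the cost. The proof does not count cuts or
take a union bound over cuts, and the algorithm does not guess $t$. The expected
number of queries is $O(\min\{m+n,\;m\log n/(\eps^2t)\})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be an unweighted, undirected graph with $n\ge2$ vertices and $m$
edges. A \emph{cut} is the set of edges between the two sides of a partition of
$V$ into nonempty sets. The global minimum cut problem ({\sc MinCut}) asks for a
cut of smallest size, and we write $t$ for that size. Bishnu, Ghosh, Mishra and
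Paraashar~\cite{BGMP} showed that $t$ can be estimated after seeing only about a
$1/t$ fraction of the graph. This paper gives a simpler proof of their theorem.

\paragraph*{The query oracle models.}
The algorithm knows $V$, and learns about $E$ through two kinds of local query.
\begin{itemize}
\item A {\sc Degree} query at a vertex $v$ returns its degree $d(v)$.
\item A {\sc Neighbor} query at a pair $(v,j)$, with $1\le j\le d(v)$, returns
the $j$-th entry in the adjacency list of $v$.
\end{itemize}
The local model also allows {\sc Adjacency} queries, which we do not need. The
cost of an algorithm is the number of queries it makes.

\paragraph*{Prologue.}
Eden and Rosenbaum~\cite{ER} proved that estimating $t$ takes $\Omega(m/t)$
local queries. The matching upper bound in~\cite{BGMP} is built in four stages.
\begin{enumerate}
\item[(1)] Karger's theorem that at most $n^{2\alpha}$ cuts have size at most
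$\alpha t$, which comes from the analysis of his contraction
algorithm~\cite{Kar93}.
\item[(2)] A Chernoff bound for each cut, and a union bound over cuts grouped by
size, to show that sampling preserves every cut. This is Karger's sampling
theorem~\cite{Kar99}.
\item[(3)] A routine that tests a guess for $t$ by checking many independent
samples for connectivity.
\item[(4)] A search over guesses, followed by one more test at a reduced guess.
\end{enumerate}
Cheng, Li, Lin, Tai, Woodruff and Zhang~\cite{CLLTWZ} kept this structure and
tuned the search to obtain $\widetilde O(m/(\eps^2t))$ queries. They also proved
a lower bound of $\Omega(\min\{m,m/(\eps^2t)\})$.

We use none of the four stages. Stages (1) and (2) control every cut of the
sample, although the algorithm uses only the size of the smallest one.
Lemma~\ref{lem:moment} bounds that size directly, by a one-step calculation.
The lemma remains valid when the number of draws depends on what has been drawn.
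A stopping rule can therefore replace stages (3) and (4).

The ideas behind the lemma have earlier sources.
\begin{itemize}
\item Lomonosov and Polesskii~\cite{LP} (see also~\cite{Kar98}) and Ghaffari and
Kuhn~\cite{GK} showed that a random sample is \emph{connected} by following its
number of components, without counting cuts. These are the arguments closest to
ours. In~\cite{GK} this gives an $O(\log n)$-approximation of $t$.
\item The observation that $k\ge2$ components are joined by at least $kt/2$
edges is also the basis of the contraction algorithm~\cite{Kar93}. Our potential
$\binom k2$ is the reciprocal of the usual bound on its success probability.
\item Passing from connectivity to higher connectivity by thinning the sample is
the device behind the sprinkling inequality of Aizenman, Chayes, Chayes,
Fr\"ohlich and Russo~\cite{ACCFR}. Related arguments have recently been used for
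vertex connectivity~\cite{CHS,BN}.
\item Estimating a rate from the time needed to reach a fixed count is classical
inverse sampling; see Dagum, Karp, Luby and Ross~\cite{DKLR}.
\end{itemize}
Our contribution is to combine these ideas into one inequality that is sharp
enough for a $(1\pm\eps)$-approximation. No result from these papers is assumed.
The only outside tools are the inequalities of Markov and Jensen, and optional
stopping at a bounded time, whose two-line proof is in Appendix~\ref{sec:prob}.

\paragraph*{Problem statements and results.}
We study the following problem.

\defproblem{Minimum Cut Estimation}
{{\sc Degree} and {\sc Neighbor} access to a graph $G$, and $\eps\in(0,1)$.}
{A number $\tilde t$ with $(1-\eps)t\le\tilde t\le(1+\eps)t$.}

\begin{theo}[Minimum cut estimation]
\label{thm:main}
For every constant $c>0$, there is an algorithm that solves Minimum Cut
Estimation with probability at least $1-n^{-c}$, and whose expected number of
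queries is
\[
O\left(\min\left\{m+n,\ \frac{m\log n}{\eps^2t}\right\}\right).
\]
\end{theo}

This bound is at most $\min\{m+n,m/t\}\cdot O(\eps^{-2}\log n)$, so it implies
the main theorem of~\cite[Theorem~1]{BGMP}. It is within one factor of $\log n$
of the lower bound in~\cite{CLLTWZ}. The graph may be disconnected, and neither
$m$ nor $t$ is known in advance.

\paragraph*{Notations.}
For a multigraph $H$ on $V$, let $\lambda(H)$ be the size of its minimum cut,
with parallel edges counted separately. Thus $t=\lambda(G)$, and $\lambda(H)=0$
exactly when $H$ is disconnected. We read $m/t$ as $\infty$ when $t=0$.

\paragraph*{Organization of the paper.}
Section~\ref{sec:algo} proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} extends the proof to $r$-way cuts and multigraphs.

\section{Estimation algorithm}
\label{sec:algo}

Section~\ref{sec:overview} explains the idea and proves the inequality we need.
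Section~\ref{sec:formal} states the algorithm and deduces
Theorem~\ref{thm:main}.

\subsection{Overview of our algorithm}
\label{sec:overview}

Suppose that $m\ge1$. Let $e_1,\dots,e_m$ be independent, uniformly random edges
of $G$, which we call the \emph{draws}. Let $H_i$ be the multigraph on $V$ with
edges $e_1,\dots,e_i$, where repeated draws give parallel edges.

Each draw lands in a fixed minimum cut of $G$ with probability $t/m$. This cut
therefore collects $K$ draws after about $Km/t$ steps, and $\lambda(H_i)$ cannot
reach $K$ any earlier. If $\lambda(H_i)$ reaches $K$ at a time $N$ that is not
much later, then $Km/N$ is a good estimate of $t$.

The difficulty is that any one of exponentially many other cuts might lag
behind. To handle them all at once, we color some of the draws red at random.
If the sample has a small cut, there is a fair chance that this cut has no red
edge, and then the red edges do not connect $V$. But the number of \emph{pairs}
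of red components decays, in expectation, at least as fast as the probability
that the red edges miss one fixed minimum cut. So all the cuts together cost
only a factor $\binom n2$, the initial number of pairs.

Call a random variable $N\in\{0,\dots,m\}$ a \emph{stopping time} if, for each
$i$, the draws $e_1,\dots,e_i$ determine whether $N>i$.

\begin{lem}
\label{lem:moment}
For every stopping time $N$ and every $z>0$,
\[
\E\left[z^{\lambda(H_N)}\,e^{(1-z)Nt/m}\right]\le\binom n2 .
\]
\end{lem}

\begin{proof}
We construct a nonnegative potential $\Phi_i$, determined by the first $i$
steps, with $\Phi_0\le\binom n2$ and
\begin{align}
\E[\Phi_{i+1}\mid\text{first $i$ steps}]&\le\bigl(1+(z-1)t/m\bigr)\,\Phi_i,
\label{eq:drift}\\
\E[\Phi_i\mid e_1,\dots,e_m]&\ge z^{\lambda(H_i)}.
\label{eq:dominate}
\end{align}
This suffices. By~\eqref{eq:drift} and $1+x\le e^x$, the sequence
$W_i=\Phi_i\,e^{(1-z)it/m}$ is a supermartingale, so $\E[W_N]\le\binom n2$ by
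optional stopping (Lemma~\ref{lem:stop}). Since $N$ is a function of the draws,
\eqref{eq:dominate} shows that $\E[W_N]$ is at least the expectation in the
statement.

\smallskip\noindent\emph{Case $z\ge1$.}
Fix a minimum cut of $G$. Let $X_i$ count the draws among $e_1,\dots,e_i$ that
lie in it, and put $\Phi_i=z^{X_i}$. Each step multiplies the potential by $z$
with probability $t/m$ and otherwise leaves it unchanged, which
gives~\eqref{eq:drift}. Since $X_i\ge\lambda(H_i)$, we also
have~\eqref{eq:dominate}.

\smallskip\noindent\emph{Case $z<1$.}
Color each draw red, independently, with probability $1-z$. A step now consists
of a draw and its color. Let $k_i$ be the number of components of the graph on
$V$ formed by the red edges of $H_i$, and put $\Phi_i=\binom{k_i}2$.

For~\eqref{eq:drift}, condition on the first $i$ steps and write $k=k_i$. If
$k=1$, both sides are zero. Otherwise at least $t$ edges of $G$ leave each
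component, so at least $kt/2$ edges of $G$ join different components. If the
next draw is one of these edges and is red, the potential drops by $k-1$. If
not, it is unchanged. The expected drop is therefore at least
\[
(1-z)\cdot\frac{kt}{2m}\cdot(k-1)=(1-z)\,\frac tm\,\Phi_i .
\]

For~\eqref{eq:dominate}, condition on the draws and fix a minimum cut of $H_i$.
With probability $z^{\lambda(H_i)}$ none of its edges is red. In that case
$k_i\ge2$, and so $\Phi_i\ge1$.
\end{proof}

\subsection{Formal Algorithm (Proof of Theorem~\ref{thm:main})}
\label{sec:formal}

Every edge of $G$ occupies exactly two of the $2m$ positions $(v,j)$ in the
adjacency lists. Once the degrees are known, one {\sc Neighbor} query at a
uniformly random position therefore produces a draw. The colors belong only to
the analysis and do not appear in the algorithm.

\medskip
\begin{algorithm}[H]
\caption{{\sc Stop-and-Estimate}$(\eps)$}
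\label{alg:main}
\KwIn{{\sc Degree} and {\sc Neighbor} access to $G$, and $\eps\in(0,1)$.}
\KwOut{An estimate of $t$.}
Query every degree and compute $m$\;
Set $K=\lceil 8(c+2)\,\eps^{-2}\ln n\rceil$, $H=(V,\emptyset)$ and $N=0$\;
\While{$\lambda(H)<K$ and $N<m$}{
  Draw a uniformly random edge of $G$, add it to $H$, and increase $N$ by $1$\;
}
\lIf{$\lambda(H)=K$}{return $Km/N$}\label{line:estimate}
Otherwise, read all the adjacency lists and return $\lambda(G)$\label{line:exact}\;
\end{algorithm}
\medskip

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lem}
\label{lem:algo}
Algorithm~\ref{alg:main} errs with probability at most $n^{-c}$. It always makes
at most $n+3m$ queries, and in expectation it makes at most $8Km/t$.
\end{lem}

\begin{proof}
From now on $N$ and $H$ denote the final values. Adding an edge raises $\lambda$
by at most $1$, so $\lambda(H)\le K$. Line~\ref{line:exact} costs $2m$ queries
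and is reached only when $N=m$. The total cost is thus at most $n+3N\le n+3m$.

If $t=0$, then $\lambda(H)=0$ and the exact answer is returned. So let $t\ge1$.
Since $N$ is a stopping time and $H=H_N$, Lemma~\ref{lem:moment} says that
$Y_z=z^{\lambda(H)}e^{(1-z)Nt/m}$ has mean at most $\binom n2$ for every $z>0$.
We use three values of $z$.

\smallskip\noindent\emph{Accuracy: $z=1\pm\eps$.}
Only line~\ref{line:estimate} can err, and there $\lambda(H)=K$. An overestimate
means that $Nt/m<K/z$ for $z=1+\eps$. An underestimate means that $Nt/m>K/z$ for
$z=1-\eps$. In both cases $(1-z)Nt/m>(1-z)K/z$, and hence
\[
\ln Y_z>K\left(\ln z+\frac1z-1\right)
=K\int_1^z\frac{u-1}{u^2}\,du
\ge\frac{K\eps^2}8\ge(c+2)\ln n,
\]
where we used $u^2\le4$ on the range of integration. By Markov's inequality,
each of the two errors has probability at most
$\binom n2n^{-c-2}\le n^{-c}/2$.

\smallskip\noindent\emph{Cost: $z=1/2$.}
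By Jensen's inequality, $\lambda(H)\le K$ and $\binom n2\le e^{K/8}$,
\[
e^{\E[N]\,t/(2m)}\le\E\left[e^{Nt/(2m)}\right]\le2^K\,\E[Y_{1/2}]
\le2^Ke^{K/8}\le e^K .
\]
So $\E[N]\le2Km/t$. Every degree is at least $t$, so $n\le2m/t$. The expected
cost is at most $n+3\,\E[N]\le8Km/t$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The paper~\cite{BGMP} ends with two extensions of its main theorem. The proof
above gives both.

\paragraph*{Global minimum $r$-way cut.}
For $2\le r\le n$, let $\lambda_r(H)$ be the least number of edges of $H$ that
run between the parts of a partition of $V$ into $r$ nonempty sets. Put
$t_r=\lambda_r(G)$.

\begin{theo}
For every constant $c>0$, the value $t_r$ can be estimated within a factor
$1\pm\eps$, with probability at least $1-n^{-c}$, from
$O(\min\{m+n,\;rm\log n/(\eps^2t_r)\})$ {\sc Degree} and {\sc Neighbor} queries
in expectation.
\end{theo}

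\begin{proof}
We first show that Lemma~\ref{lem:moment} holds with $\lambda_r$, $t_r$ and
$n^{2r-2}$ in place of $\lambda$, $t$ and $\binom n2$. The case $z\ge1$ is
unchanged. For $z<1$, take $\Phi_i=f(k_i)$, where
$f(k)=\binom k{r-1}\binom{k-1}{r-1}$. Then $\Phi_0\le n^{2r-2}$. Also $f(k)\ge1$
for $k\ge r$, which gives~\eqref{eq:dominate} as before.

If $k_i<r$, both sides of~\eqref{eq:drift} are zero. Suppose that $k=k_i\ge r$
and that $M$ edges of $G$ join different red components. Following Karger and
Stein~\cite{KS}, choose $r-1$ components at random as parts, and merge the rest
into one more part. Each of the $M$ edges lies inside the last part with
probability
\[
\rho=\frac{(k-r+1)(k-r)}{k(k-1)}=\frac{f(k-1)}{f(k)},
\]
and otherwise runs between parts. Hence $M(1-\rho)\ge t_r$. The expected drop of
the potential is $(1-z)(M/m)(1-\rho)f(k)\ge(1-z)(t_r/m)\Phi_i$, which
is~\eqref{eq:drift}.

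Now run Algorithm~\ref{alg:main} with $\lambda_r$ in place of $\lambda$ and
$K=\lceil8(c+2r)\eps^{-2}\ln n\rceil$. The proof of Lemma~\ref{lem:algo} bounds
the error probability by $2n^{-c-2}\le n^{-c}$, the cost by $n+3N$, and $\E[N]$
by $2Km/t_r$. Cutting off the $r-1$ vertices of least degree shows that
$n\le2(r-1)m/t_r$.
\end{proof}

\paragraph*{Minimum cuts in multigraphs.}
We never assumed that $G$ is simple or that $m$ is polynomial in $n$.
Theorem~\ref{thm:main} therefore holds, with the same algorithm and proof, for
loopless multigraphs whose adjacency lists record neighbors with multiplicity.

\appendix

\section{Probability Results}
\label{sec:prob}

The following standard fact is stated for a finite probability space. In our
application, $\cF_i$ is generated by the first $i$ steps.

\begin{lem}[Optional stopping]
\label{lem:stop}
Let $\cF_0\subseteq\dots\subseteq\cF_m$ be a filtration, and let $W_i$ be
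$\cF_i$-measurable with $\E[W_{i+1}\mid\cF_i]\le W_i$ for all $i<m$. If
$N\in\{0,\dots,m\}$ satisfies $\{N>i\}\in\cF_i$ for all $i$, then
$\E[W_N]\le\E[W_0]$.
\end{lem}

\begin{proof}
Write $W_N-W_0=\sum_{i=0}^{m-1}\mathbf 1_{\{N>i\}}(W_{i+1}-W_i)$. Conditioning on
$\cF_i$ shows that the $i$-th term has expectation at most zero.
\end{proof}

\end{document}
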